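\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stationary solutions are always unstable]{Stationary ground states of double-power nonlinear Schr\"odinger equations are always unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonlinear Schr\"odinger equation with a defocusing lower power and a focusing higher power has an algebraically decaying stationary ground state $\phi_0$. Fukaya and Hayashi proved that $\phi_0$ is unstable when the mass slope at zero frequency is negative, and they suggested that this criterion is sharp. We prove that $\phi_0$ is orbitally unstable in every dimension and for all energy-subcritical exponents, whatever the slope. When the slope is positive, the instability is slow and one-sided, and we find the optimal power law for the exit time under radial perturbations. We also identify the limiting slope in the full range of exponents, and we show that it is positive in explicit examples in every dimension. The main tool is a virial functional whose weight is adapted to the tail of $\phi_0$.
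\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $d\ge1$ and $1<p<q<(d+2)/(d-2)_+$, and consider
\begin{equation}\label{nls}
 i\partial_tu+\Delta u-|u|^{p-1}u+|u|^{q-1}u=0,\qquad (t,x)\in\R\times\R^d .
\end{equation}
Each $u_0\in H^1(\R^d)$ generates a unique maximal solution, which is global if it stays bounded in $H^1$; see \cite{C03}. The flow preserves radial symmetry, the $L^2$ norm and the energy
\[
 E(u)=\frac12\|\nabla u\|_2^2+\frac1{p+1}\|u\|_{p+1}^{p+1}-\frac1{q+1}\|u\|_{q+1}^{q+1}.
\]
For $\omega\ge0$, let $\phi_\omega$ be the positive radial ground state of
\[
 -\Delta\phi+\omega\phi+\phi^p-\phi^q=0 ,
\]
so that $e^{i\omega t}\phi_\omega$ solves \eqref{nls}. The profile decays exponentially if $\omega>0$. The stationary solution $\phi_0$ lies in $X=\dot H^1\cap L^{p+1}$ and decays like $|x|^{-\alpha}$, where
\[
 \alpha=\max\Bigl\{\frac2{p-1},\,d-2\Bigr\},
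\]
with a logarithmic correction if $p$ equals $p^*=d/(d-2)_+$.

\subsection{Stability and instability}
We measure the distance to the orbit of $\phi_0$ by
\[
 \dist_X(u)=\inf_{\theta\in\R,\,y\in\R^d}\|u-e^{i\theta}\phi_0(\cdot-y)\|_X,
\]
and we define $\dist_{H^1}$ in the same way when $\phi_0\in L^2$. In that case $\phi_0$ is called \emph{stable} if for each $\eps>0$ all data sufficiently close to $\phi_0$ in $H^1$ generate global solutions with $\sup_t\dist_{H^1}(u(t))<\eps$. Otherwise it is \emph{unstable}.

Put $M(\omega)=\frac12\|\phi_\omega\|_2^2$. By the theory of Grillakis, Shatah and Strauss \cite{GSS87}, a standing wave with $\omega>0$ is stable if $M'(\omega)>0$ and unstable if $M'(\omega)<0$. This theory does not reach $\omega=0$, where the linearized operator
\[
 L_\omega=-\Delta+\omega+p\phi_\omega^{p-1}-q\phi_\omega^{q-1}
\]
has no spectral gap. The known results at $\omega=0$ are due to Fukaya and Hayashi. In \cite{FH21} they proved instability when $q\ge1+4/d$, and also when the second derivative of $E$ along the $L^2$-invariant scaling of $\phi_0$ is negative. In \cite{FH25} they treated $d=1$ under the condition
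\[
 M'(0):=\lim_{\omega\downarrow0}M'(\omega)<0 .
\]
For $d=1$ the slope $M'(0)$ has the sign of $7-2p-q$ \cite{H21,KLT22}. The work closest to ours is \cite{FH26}. There, for $d\ge2$ and $\phi_0\in L^2$, they construct $\eta_0=\lim_{\omega\downarrow0}\partial_\omega\phi_\omega$ and prove instability if $\la\eta_0,\phi_0\ra=\int\eta_0\phi_0\in[-\infty,0)$. This pairing equals $-\infty$ exactly when $\la x\ra\phi_0\notin L^2$.

Two opposite predictions have been made for the remaining case. Negativity of the slope is proposed as the sharp condition for instability in \cite{FH25,FH26}, and Kfoury, Le Coz and Tsai \cite{KLT22} conjectured that $\phi_0$ has the same stability as $\phi_\omega$ for small $\omega>0$. On the other hand, Micallef, Afanasjev, Kivshar and Love \cite{MAKL96} argued on physical and numerical grounds that algebraic solitons are destabilized by linear waves even when the neighboring solitons are stable.

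\subsection{Main result}
We show that the second prediction is the correct one. Define the Nehari functional and the radial potential well by
\begin{gather*}
 K(u)=\|\nabla u\|_2^2+\|u\|_{p+1}^{p+1}-\|u\|_{q+1}^{q+1},\\
 \cW=\{u\in H^1_\rad: E(u)<E(\phi_0),\ K(u)>0\}.
\end{gather*}

\begin{theorem}\label{main}
Let $d\ge1$ and $1<p<q<(d+2)/(d-2)_+$. There is $\eps_*>0$ such that every solution of \eqref{nls} with $u(0)\in\cW$ is global and satisfies
\[
 \limsup_{t\to+\infty}\dist_X(u(t))\ge\eps_*,\qquad
 \limsup_{t\to-\infty}\dist_X(u(t))\ge\eps_* .
\]
The closure of $\cW$ in $X$ contains $\phi_0$. If $\phi_0\in L^2$, then $(1-\delta)\phi_0\in\cW$ for all $\delta\in(0,1)$, and hence $\phi_0$ is unstable.
\end{theorem}

This removes the slope condition from the criteria of \cite{FH25,FH26}. It covers both a positive and a vanishing slope. When $\phi_0\notin L^2$, it gives instability in the topology of $X$.

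Let us describe the proof. The argument of \cite{FH26} needs a direction that is orthogonal to $\phi_0$ and on which $L_0$ is negative. No such direction exists if $\la\eta_0,\phi_0\ra>0$; see Lemma~\ref{pos}. We use instead the radial vector field $\xi$ determined by
\[
 \dv(\phi_0^2\,\xi)=2\phi_0^2 .
\]
The deformation generated by $\xi$ preserves the mass locally, yet to first order it multiplies $\phi_0$ by a constant. This is possible because $\xi$ grows fast enough to exchange mass with infinity. The time derivative of the corresponding virial functional equals $2K(u)$ up to quadratic terms. Far from the origin these terms are nonnegative, because the defocusing power dominates there. We cut $\xi$ off at a large radius and absorb the error by a Morawetz estimate. The result is a bounded quantity that would increase linearly in time if a solution in $\cW$ stayed near $\phi_0$.

Virial estimates with rapidly growing weights were used by Tao \cite{T08} for defocusing equations with a potential. Bounded approximations of such weights are familiar from the exclusion of positive eigenvalues \cite{FrH82}.

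\subsection{Further results}
The slope still has a dynamical meaning: a positive slope makes the instability slow and one-sided. Let $T_\eps(u_0)$ be the supremum of all $T$ such that the solution with datum $u_0$ exists and satisfies $\dist_{H^1}(u(t))<\eps$ on $[0,T]$.

\begin{theorem}\label{time}
Let $d\ge1$, assume $\la x\ra\phi_0\in L^2$, and set $\gamma=\alpha-d/2$. There are $c,C>0$ such that the following holds for each small $\eps>0$ and all $\delta>0$ that are small in terms of $\eps$.
\begin{enumerate}
\item[(i)] If $p\ne p^*$, then $T_\eps((1-\delta)\phi_0)\le C\delta^{-\gamma}$. If $p=p^*$, this holds with an extra factor $|\log\delta|^C$.
\item[(ii)] If $\la\eta_0,\phi_0\ra>0$, then $T_\eps(u_0)\ge c\,\delta^{-\gamma}$ for every radial $u_0$ with $\|u_0-\phi_0\|_{H^1}\le\delta$.
\item[(iii)] If $\la\eta_0,\phi_0\ra>0$, then $T_\eps((1+\delta)\phi_0)=\infty$.
\end{enumerate}
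\end{theorem}

Thus the exponent $\gamma$ is optimal when the slope is positive, and the condition $K>0$ cannot be dropped from Theorem~\ref{main}. A similar one-sided behavior has been described formally for embedded solitons \cite{YMK99}.

The identity $M'(0)=\la\eta_0,\phi_0\ra$ is known for $d=1$ \cite[Theorem~3.1]{FH25}. For $d\ge2$ it is proved in \cite[Theorem~1.2]{FH26} when $\la x\ra\phi_0\notin L^2$ and when $p\ge p^*$, and it is conjectured there in general. We complete the proof, and we show that the positive case occurs in every dimension.

\begin{theorem}\label{slope}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] If $\phi_0\in L^2$, then $M'(0)$ exists in $[-\infty,\infty)$ and equals $\la\eta_0,\phi_0\ra$.
\item[(ii)] If $q=2p-1$ and $1<p\le1+2/(d+2)$, then $M'(0)>0$.
\end{enumerate}
\end{theorem}

For the exponents in (ii), the waves $e^{i\omega t}\phi_\omega$ are stable for all small $\omega>0$, while $\phi_0$ is unstable. So in every dimension the negative slope criterion is not sharp, and stability does not pass to the zero-frequency limit. We do not determine what a solution does after it leaves the neighborhood of $\phi_0$.

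\subsection{Organization of the paper}
Section~\ref{s2} proves a coercivity estimate near $\phi_0$, and Section~\ref{s3} constructs the virial weight. Theorem~\ref{main} is proved in Section~\ref{s4}; its proof does not use $\eta_0$. Sections~\ref{s5} and~\ref{s6} contain the proofs of Theorems~\ref{time} and~\ref{slope}.

\subsection*{Notation}
We write $\phi=\phi_0$, $L=L_0$, $r=|x|$, $\la x\ra=(1+r^2)^{1/2}$ and $\|u\|_X=\|\nabla u\|_2+\|u\|_{p+1}$. For $d=1$, radial means even. Integrals are taken with respect to $dx$ unless another variable is shown. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. We fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_R(r)=\chi(r/R)$.

\section{Stationary solutions}\label{s2}

\subsection{Elliptic properties}
We use the following facts from \cite[Propositions~1.1, 1.2 and Theorem~2.1]{FH21}. The asymptotics go back to V\'eron \cite{V81}.

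\begin{proposition}\label{known}
The function $\phi\in X$ is smooth, positive, radial and decreasing, and
\begin{equation}\label{nehari}
 E(\phi)=\min\{E(u):u\in X\setminus\{0\},\ K(u)=0\}.
\end{equation}
As $r\to\infty$, the function $r^\alpha\phi(r)$ has a finite positive limit if $p\ne p^*$, and $r^\alpha(\log r)^{\alpha/2}\phi(r)$ has a finite positive limit if $p=p^*$.
\end{proposition}

Note that $2\alpha>d-2$, $\phi\lesssim r^{-\alpha}$ and $\phi^{p-1}\lesssim r^{-2}$. As $R\to\infty$, the functions $\phi(R\,\cdot)/\phi(R)$ converge to $r^{-\alpha}$ locally uniformly on $(0,\infty)$. Their Laplacians are locally bounded, so the convergence holds in $C^1_{\rm loc}$. Together with the equation, this gives
\begin{equation}\label{logder}
 \lim_{r\to\infty}\frac{r\phi'(r)}{\phi(r)}=-\alpha,\qquad
 |\phi^{(n)}(r)|\lesssim_n r^{-n}\phi(r)\quad(r\ge1).
\end{equation}
We also need the Gagliardo--Nirenberg inequality $\|v\|_{q+1}^{q+1}\lesssim\|\nabla v\|_2^a\|v\|_{p+1}^b$. Here $a,b>0$, and scaling gives $\frac a2+\frac b{p+1}=1+\frac ad$. Hence
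\begin{equation}\label{GN}
 \|v\|_{q+1}^{q+1}\lesssim\bigl(\|\nabla v\|_2^2+\|v\|_{p+1}^{p+1}\bigr)^{1+a/d}.
\end{equation}

\subsection{Positivity of the linearized operator}
Let $Y$ be the completion of the real radial $C_c^\infty$ functions under the norm
\[
 \|h\|_Y^2=\int|\nabla h|^2+\phi^{p-1}h^2 .
\]
The form $\la Lh_1,h_2\ra$ is continuous on $Y$. Since $C_c^\infty$ is dense in $X$, H\"older's inequality shows that $Y$ contains the real radial elements of $X$. In particular $\phi,r\phi'\in Y$, by \eqref{logder}. The equation for $\phi$ gives
\begin{gather}
 L\phi=(p-1)\phi^p-(q-1)\phi^q,\qquad L(r\phi')=-2(\phi^p-\phi^q),\label{Lphi}\\
 \la L\phi,\phi\ra=-(q-1)\|\nabla\phi\|_2^2-(q-p)\|\phi\|_{p+1}^{p+1}<0.\notag
\end{gather}
For $d\ge2$, the next lemma is a variant of \cite[Lemma~8.1]{FH26}. We give a short proof for all $d$, using the classical nodal argument (compare \cite{CGNT07}).

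\begin{lemma}\label{pos}
Let $\eta\in Y$ satisfy $\la L\eta,\eta\ra<0$. Then $\la Lh,h\ra>0$ for every $h\in Y\setminus\{0\}$ with $\la L\eta,h\ra=0$.
\end{lemma}

\begin{proof}
First let $\eta=\phi$, and put $H=\{h\in Y:\la L\phi,h\ra=0\}$. We have $K'(\phi)=L\phi$. So for $h\in H\cap X$ the implicit function theorem gives $s(t)=o(t)$ with $K((1+s(t))\phi+th)=0$. Since $E'(\phi)=0$, \eqref{nehari} yields $\la Lh,h\ra\ge0$. By density this holds on all of $H$.

Suppose that $h\in H\setminus\{0\}$ and $\la Lh,h\ra=0$. Then $\la Lh,\cdot\ra$ vanishes on $H$ by the Cauchy--Schwarz inequality. It also vanishes at $\phi$, so $Lh=0$.

Assume that $h$ has two zeros $0<r_1<r_2$. The form vanishes identically on the span of $h\mathbf 1_{\{r<r_1\}}$ and $h\mathbf 1_{\{r_1<r<r_2\}}$. This span contains a nonzero element $\tilde h$ of $H$, and the preceding argument gives $L\tilde h=0$. But $\tilde h=0$ for $r>r_2$, which contradicts uniqueness for the radial ODE. Hence $h$ has at most one zero in $(0,\infty)$.

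Pairing $Lh=0$ with $\phi$ and $r\phi'$ and using \eqref{Lphi}, we get $\int h\phi^p=\int h\phi^q=0$. So $h$ changes sign at exactly one radius $r_1$, and
\[
 \int h\,\phi^p\bigl(\phi^{q-p}-\phi(r_1)^{q-p}\bigr)=0 .
\]
The integrand has a fixed sign and is not identically zero. This contradiction settles the case $\eta=\phi$.

For general $\eta$, the first case shows that $\eta\notin H$. Choose $t$ with $h-t\eta\in H$. If $t=0$ we are done. Otherwise $0\le\la Lh,h\ra+t^2\la L\eta,\eta\ra<\la Lh,h\ra$.
\end{proof}

\subsection{Coercivity near the ground state}
For radial $u\in X$ we always write
\[
 z=u/\phi,\qquad v=|u|-\phi .
\]
For $s\in\{p,q\}$, define
\[
 D_s=\frac{|u|^{s+1}-\phi^{s+1}}{s+1}-\frac12\phi^{s-1}(|u|^2-\phi^2),
 \qquad
 \cD(u)=\int\phi^2|\nabla z|^2+D_p .
\]
The ratio $D_s/\phi^{s+1}$ is a function of $t=|z|$ that vanishes at $t=1$ and has derivative $t^s-t$. Therefore
\begin{equation}\label{Ds}
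 D_s\simeq(\phi+|v|)^{s-1}v^2,\qquad
 \Bigl|D_s-\frac{s-1}2\phi^{s-1}v^2\Bigr|\le\tau\phi^{s-1}v^2+C_\tau|v|^{s+1}
\end{equation}
for every $\tau>0$. Integration by parts and density give
\begin{equation}\label{gs}
 \int\phi^2|\nabla(f/\phi)|^2=\int|\nabla f|^2+(\phi^{p-1}-\phi^{q-1})|f|^2,\qquad f\in X .
\end{equation}
So $\cD$ is nonnegative, continuous on $X_\rad$, and invariant under phase rotations.

\begin{lemma}\label{basic}
Let $u\in X$ be radial with $\cD(u)\le1$. Then
\begin{gather}
 \|v\|_Y^2+\|v\|_{p+1}^{p+1}+\int D_q\lesssim\cD(u),\label{vD}\\
 E(u)-E(\phi)=\int\tfrac12\phi^2|\nabla z|^2+D_p-D_q,\label{Eid}\\
 K(u)=\la L\phi,v\ra+O(\cD(u)).\label{Kid}
\end{gather}
For radial $u_n$, we have $\cD(u_n)\to0$ if and only if $\dist_X(u_n)\to0$. If $\cD(u_n)\to0$ and $\|u_n\|_2\to\|\phi\|_2<\infty$, then $\dist_{H^1}(u_n)\to0$. Finally, $\cD(u)\lesssim\|u-\phi\|_X^2$ whenever $\|u-\phi\|_X\le1$.
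\end{lemma}

\begin{proof}
Apply \eqref{gs} to $f=v$ and use $|\nabla|z||\le|\nabla z|$, \eqref{Ds} and \eqref{GN}. This gives \eqref{vD}. Taking $f=u$ gives \eqref{Eid}, and also
\[
 K(u)=\int\phi^2|\nabla z|^2+(p+1)D_p-(q+1)D_q+\frac{L\phi}{2\phi}(2\phi v+v^2),
\]
which implies \eqref{Kid}. The last assertion follows by taking $f=u-\phi$.

Suppose that $\|u_n-e^{i\theta_n}\phi(\cdot-y_n)\|_X\to0$. Since $u_n$ is even, we obtain $\|\phi(\cdot-2y_n)-\phi\|_X\to0$. So $y_n\to0$, and $\cD(u_n)\to0$.

Conversely, let $\cD(u_n)\to0$. Then $|u_n|\to\phi$ in $X$, and $\|\nabla u_n\|_2\to\|\nabla\phi\|_2$ by \eqref{gs}. Along a subsequence, $z_n$ converges locally in $H^1$ to a constant $e^{i\theta}$. So $u_n\rightharpoonup e^{i\theta}\phi$, and convergence of the norms makes the convergence strong in $X$. It is strong in $H^1$ if the $L^2$ norms converge as well.
\end{proof}

\begin{proposition}\label{coer}
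Let $\eta\in Y$ satisfy $\la L\eta,\eta\ra<0$. There are $c,C>0$ such that
\[
 c\,\cD(u)\le E(u)-E(\phi)+C\la L\eta,v\ra^2
\]
for all radial $u\in X$ for which $\cD(u)$ is sufficiently small.
\end{proposition}

\begin{proof}
We have $\cD(u)-\cD(|u|)=2(E(u)-E(|u|))\ge0$, so it suffices to treat $u\ge0$. If the assertion fails, there are $u_n\ge0$ with $\sigma_n^2=\cD(u_n)\to0$ and
\begin{equation}\label{neg}
 E(u_n)-E(\phi)+n\la L\eta,v_n\ra^2<\sigma_n^2/n .
\end{equation}
By \eqref{vD}, we may assume that $h_n=v_n/\sigma_n$ converges to some $h$, weakly in $Y$ and almost everywhere. Since $|E(u_n)-E(\phi)|\lesssim\sigma_n^2$, we get $\la L\eta,h\ra=0$.

Local compactness and the decay of $\phi^{q-p}$ give $\int\phi^{q-1}h_n^2\to\int\phi^{q-1}h^2$. By \eqref{GN}, $\|v_n\|_{q+1}^{q+1}=o(\sigma_n^2)$. So \eqref{Ds} and Fatou's lemma yield
\begin{align*}
 \lim\sigma_n^{-2}\int D_q(u_n)&=\frac{q-1}2\int\phi^{q-1}h^2,\\
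 \liminf\sigma_n^{-2}\int D_p(u_n)&\ge\frac{p-1}2\int\phi^{p-1}h^2 .
\end{align*}
Now use \eqref{Eid}, \eqref{gs} with $f=v_n$, and weak lower semicontinuity:
\[
 \tfrac12\la Lh,h\ra\le\liminf\sigma_n^{-2}\bigl(E(u_n)-E(\phi)\bigr)\le0 .
\]
Lemma~\ref{pos} gives $h=0$. Hence $\int D_q(u_n)=o(\sigma_n^2)$, and \eqref{Eid} implies $E(u_n)-E(\phi)\ge(\frac12-o(1))\sigma_n^2$. This contradicts \eqref{neg}.
\end{proof}

\section{Construction of a virial weight}\label{s3}

We identify a weight $\zeta(r)$ with the vector field $\zeta(r)x/r$, so that $\dv\zeta=\zeta'+(d-1)\zeta/r$. For radial $u\in H^1$, set
\begin{align*}
 A_\zeta(u)&=\int\zeta\,\Im(\bar uu_r),\\
 P_\zeta(u)&=\int2\zeta'|u_r|^2+(\dv\zeta)'\Re(\bar uu_r)+(\dv\zeta)\,\Pi(u),
\end{align*}
where $\Pi(u)=\frac{p-1}{p+1}|u|^{p+1}-\frac{q-1}{q+1}|u|^{q+1}$. Along radial $H^1$ solutions we have the standard localized virial identity
\begin{equation}\label{virial}
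 \frac d{dt}A_\zeta(u(t))=P_\zeta(u(t)).
\end{equation}
It extends from smooth compactly supported vector fields to all fields in $W^{2,\infty}$, by approximation in the time-integrated form. For smooth $u$ and a smooth compactly supported field,
\begin{equation}\label{gen}
 P_\zeta(u)=2\la E'(u),\Lambda_\zeta u\ra,\qquad
 \Lambda_\zeta=\zeta\partial_r+\tfrac12\dv\zeta .
\end{equation}

\subsection{A weight adapted to the ground state}
Define
\[
 m(r)=\int_0^r\phi(s)^2s^{d-1}\,ds,\qquad
 \xi(r)=\frac{2m(r)}{r^{d-1}\phi(r)^2}.
\]
The vector field $\xi$ is smooth on $\R^d$ and satisfies $\dv(\phi^2\xi)=2\phi^2$. Since $\phi$ decreases, it follows that
\begin{equation}\label{xi}
 \Lambda_\xi\phi=\phi,\qquad
 \dv\xi=2-2\xi\phi'/\phi\ge2,\qquad
 \xi\ge2r/d .
\end{equation}

\begin{lemma}\label{weight}
We have $r\xi'/\xi\to\max\{1,2\alpha+1-d\}$ as $r\to\infty$, and $|\xi^{(n)}|\lesssim_nr^{-n}\xi$ for $r\ge1$. Moreover,
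\[
 e(R):=\xi(R)R^{d-3-2\alpha}\to0\qquad(R\to\infty).
\]
\end{lemma}

\begin{proof}
We claim that $rm'/m=r^d\phi^2/m\to(d-2\alpha)_+$. If $m$ is bounded, then $d\le2\alpha$ and $r^d\phi^2\lesssim m(r)-m(r/2)\to0$. If $m$ is unbounded, then $d\ge2\alpha$, and the claim follows from l'H\^opital's rule and \eqref{logder}. The first assertion now follows from
\[
 \frac{r\xi'}\xi=\frac{rm'}m+1-d-\frac{2r\phi'}\phi .
\]
The derivative bounds follow by induction from \eqref{xi} and \eqref{logder}. Finally, $Re'(R)/e(R)\to\max\{d-2-2\alpha,-2\}<0$.
\end{proof}

We work in the set
\[
 \cU=\{u\in H^1_\rad:\cD(u)\le\eps_0\},
\]
which is bounded in $X$. For $r\ge1$, \eqref{vD} gives
\[
 |v(r)|^{(p+3)/2}\lesssim\int_r^\infty|v|^{(p+1)/2}|v'|\,ds\lesssim\cD(u).
\]
So if $\eps_0$ is small and $R_0$ is large, both $|u|$ and $\phi$ are small for $r\ge R_0$. By \eqref{Ds} and Lemma~\ref{weight}, we can fix $R_0\ge1$ and $\eps_0\le1$ such that, for $u\in\cU$ and $r\ge R_0$,
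\begin{equation}\label{tail}
 \xi'>0,\qquad(p-1)D_p\ge(q-1)D_q,\qquad
 \Pi(u)\ge\frac{p-1}{2(p+1)}|u|^{p+1}.
\end{equation}
All estimates in this section remain valid, with the same constants, if $\eps_0$ is decreased later. Put
\[
 N_R(u)=\int_{R\le r\le2R}|u_r|^2+R^{-2}|u|^2+|u|^{p+1}.
\]

\begin{lemma}\label{inner}
For $u\in\cU$ and $R\ge R_0$,
\[
 P_{\chi_R\xi}(u)\ge2K(u)-C\cD(u)-C\frac{\xi(R)}RN_R(u)-Ce(R).
\]
\end{lemma}

\begin{proof}
Let $\zeta=\chi_R\xi$. We first prove the identity
\begin{equation}\label{relative}
 P_\zeta(u)=\int2\zeta'\phi^2|z_r|^2+(\dv\zeta)\bigl((p-1)D_p-(q-1)D_q\bigr)
 +\int W(|u|^2-\phi^2),
\end{equation}
where $W=\phi^{-1}L\Lambda_\zeta\phi$. Substitute $u=\phi z$ in $P_\zeta(u)$ and integrate by parts the terms that contain $\partial_r|z|^2$. The difference between $P_\zeta(u)$ and the first integral in \eqref{relative} is then affine in $|u|^2$. That is, it equals $c_0+\int W(|u|^2-\phi^2)$ for a constant $c_0$ and a smooth compactly supported radial function $W$.

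Taking $u=\phi$ in \eqref{gen} gives $c_0=0$. Next take $u=\phi+th$ with $h\in C_c^\infty$ real and radial, and differentiate at $t=0$. The first integral is $O(t^2)$, so \eqref{gen} gives $2\int W\phi h=2\la Lh,\Lambda_\zeta\phi\ra$. This proves \eqref{relative}.

By \eqref{xi}, $\Lambda_\zeta\phi=\chi_R\phi+\frac12\chi_R'\xi\phi$. We now estimate \eqref{relative} region by region.

The first integrand contributes $O(\cD(u))$ on $\{r\le R_0\}$, by \eqref{vD}. It is nonnegative on $\{R_0\le r\le R\}$, by \eqref{xi} and \eqref{tail}.

On $\{r\le R\}$ we have $W=L\phi/\phi=O(\phi^{p-1})$. By \eqref{vD}, \eqref{Kid} and the Cauchy--Schwarz inequality,
\[
 \int_{r\le R}W(2\phi v+v^2)=2K(u)+O\Bigl(\cD(u)+\int_{r>R}\phi^{p+1}\Bigr).
\]
The last integral is $O(R^{d-2-2\alpha})=O(e(R))$, because $\xi(R)\gtrsim R$.

On $\{R\le r\le2R\}$, Lemma~\ref{weight} and \eqref{logder} give
\begin{gather*}
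 |\zeta'|+|\dv\zeta|+R^2|W|\lesssim\xi(R)/R,\\
 \phi^2|z_r|^2+D_p+D_q\lesssim|u_r|^2+R^{-2}|u|^2+|u|^{p+1}+R^{-2}\phi^2 .
\end{gather*}
So this annulus contributes $O\bigl(R^{-1}\xi(R)N_R(u)+e(R)\bigr)$. Both integrands vanish for $r>2R$.
\end{proof}

\subsection{A Morawetz estimate}
To absorb $N_R$, we use the bounded weight
\[
 g_R(r)=\Bigl(\frac r{R+r}\Bigr)^j,\qquad
 j=\begin{cases}2\alpha+4,&p<p^*,\\ d-1,&p\ge p^*.\end{cases}
\]
In the second case $d\ge3$. Thus $j\ge2$, and the vector field $g_R$ lies in $W^{2,\infty}$.

\begin{lemma}\label{mor}
For $u\in\cU$ and $R\ge R_0$,
\[
 R\,P_{g_R}(u)\ge cN_R(u)-CR^{d-2-2\alpha}.
\]
\end{lemma}

\begin{proof}
Write $g=g_1$, $G=\dv g$ and $G_R=\dv g_R=R^{-1}G(\cdot/R)$. Then
\[
 g'=jr^{j-1}(1+r)^{-j-1},\qquad 0<G\lesssim\min\{r^{j-1},r^{-1}\},
\]
and $g_R'\simeq G_R\simeq R^{-1}$ on $[R,2R]$. On $\{r\le R_0\}$ we have $G_R\lesssim R^{-j}$. In both cases $j\ge2\alpha+3-d$. Hence \eqref{tail} gives
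\begin{equation}\label{nl}
 \int G_R\,\Pi(u)\ge c\int G_R|u|^{p+1}-CR^{d-3-2\alpha}.
\end{equation}
It remains to treat the quadratic part
\[
 Q_R(u)=\int2g_R'|u_r|^2+G_R'\Re(\bar uu_r).
\]

\emph{Case 1: $p<p^*$.} We have $|g''|\lesssim g'/r$, $|g'''|\lesssim g'/r^2$ and $g'\lesssim g/r$. It follows that $|\Delta G|\lesssim r^{-2}G$, also when $d=1$. Thus
\[
 Q_R(u)\ge\int2g_R'|u_r|^2-CG_Rr^{-2}|u|^2 .
\]
Since $\alpha=2/(p-1)$, Young's inequality gives, for any $\tau>0$,
\begin{equation}\label{young}
 r^{-2}|u|^2\le\tau|u|^{p+1}+C_\tau r^{-2\alpha-2}.
\end{equation}
By scaling, $\int G_Rr^{-2\alpha-2}=CR^{d-3-2\alpha}$. This integral converges at the origin by the choice of $j$, and at infinity because $2\alpha>d-2$. Taking $\tau$ small and adding \eqref{nl}, we obtain
\[
 P_{g_R}(u)\ge\int2g_R'|u_r|^2+cG_R|u|^{p+1}-CR^{d-3-2\alpha}.
\]
We restrict the integral to $\{R\le r\le2R\}$ and use \eqref{young} once more to control $R^{-2}|u|^2$ there. This gives the assertion.

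\emph{Case 2: $p\ge p^*$.} By \eqref{nl}, it suffices to prove
\[
 R\,Q_R(u)\gtrsim\int_{R\le r\le2R}|u_r|^2+R^{-2}|u|^2
\]
for all radial $u\in H^1$. By scaling and density, we may take $R=1$ and $u\in C_c^\infty$. Set $U=r^{(d-1)/2}u$ and $y=\sqrt{g'}\,U$. Up to the area of the unit sphere, integration by parts gives
\begin{align*}
 Q_1(u)&=\int_0^\infty\Bigl(2g'|u_r|^2-\frac12|u|^2\Delta G\Bigr)r^{d-1}\,dr\\
 &=\int_0^\infty2g'|U'|^2+\Bigl(\frac{(d-1)(d-3)}{2r^3}\,g-\frac12g'''\Bigr)|U|^2\,dr\\
 &=\int_0^\infty2|y'|^2+\Bigl(\frac{(d-1)(d-3)\,g}{2r^3g'}+\frac12(\log g')''\Bigr)|y|^2\,dr .
\end{align*}
Since $j=d-1$, we have
\[
 \frac g{g'}=\frac{r(1+r)}{d-1},\qquad
 (\log g')''=-\frac{d-2}{r^2}+\frac d{(1+r)^2}.
\]
So the last bracket equals $-\frac1{2r^2}+\frac{d-3}{2r}+\frac d{2(1+r)^2}$. Hardy's identity then yields
\[
 Q_1(u)=\int_0^\infty2r\Bigl|\Bigl(\frac y{\sqrt r}\Bigr)'\Bigr|^2
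 +\Bigl(\frac{d-3}{2r}+\frac d{2(1+r)^2}\Bigr)|y|^2\,dr .
\]
All boundary terms at the origin are $O(r^{2d-4})$, and they vanish because $d\ge3$. The last integrand is nonnegative, and on $[1,2]$ it controls $|u_r|^2+|u|^2$.
\end{proof}

For a sufficiently large constant $C_0$, define
\[
 \zeta_R=\chi_R\,\xi+C_0\,\xi(R)\,g_R .
\]
Since $P_\zeta$ is linear in $\zeta$, adding the estimates of Lemmas~\ref{inner} and~\ref{mor} proves the following.

\begin{proposition}\label{key}
For $u\in\cU$ and $R\ge R_0$,
\[
 P_{\zeta_R}(u)\ge2K(u)-C\cD(u)-Ce(R).
\]
\end{proposition}

\section{Proof of instability}\label{s4}

We first combine Propositions~\ref{coer} and~\ref{key}.

\begin{lemma}\label{well}
If $\eps_0$ is small enough, then for $u\in\cU\cap\cW$ and $R\ge R_0$,
\begin{gather}
 \sqrt{E(\phi)-E(u)}\lesssim K(u)\simeq\cD(u)^{1/2},\label{Klow}\\
 P_{\zeta_R}(u)\ge K(u)-Ce(R).\label{Plow}
\end{gather}
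\end{lemma}

\begin{proof}
Proposition~\ref{coer} with $\eta=\phi$, together with \eqref{Kid}, gives
\[
 c\,\cD(u)+E(\phi)-E(u)\lesssim K(u)^2+\cD(u)^2 .
\]
The last term can be absorbed if $\eps_0$ is small. Also $|K(u)|\lesssim\cD(u)^{1/2}$ by \eqref{Kid} and \eqref{vD}. Since $K(u)>0$, this proves \eqref{Klow}. In particular $\cD(u)\lesssim\eps_0^{1/2}K(u)$, so \eqref{Plow} follows from Proposition~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u(0)\in\cW$. By \eqref{nehari} and the conservation laws, $K(u(t))$ cannot vanish. So $u(t)$ stays in $\cW$, and
\[
 \Bigl(\frac12-\frac1{q+1}\Bigr)\|\nabla u(t)\|_2^2\le E(u(t))-\frac{K(u(t))}{q+1}<E(\phi).
\]
Hence $u$ is global and bounded in $H^1$.

By Lemma~\ref{basic}, there is $\eps_*>0$ such that every $f\in H^1_\rad$ with $\dist_X(f)<\eps_*$ belongs to $\cU$. Suppose that $\dist_X(u(t))<\eps_*$ for all $t\ge t_0$. By \eqref{Klow} and conservation of energy, there is $\kappa>0$ with $K(u(t))\ge\kappa$ for $t\ge t_0$. By Lemma~\ref{weight}, we can fix $R\ge R_0$ with $Ce(R)\le\kappa/2$. Then \eqref{virial} and \eqref{Plow} give
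\[
 \frac d{dt}A_{\zeta_R}(u(t))\ge\frac\kappa2\qquad(t\ge t_0).
\]
This is impossible, because $|A_{\zeta_R}(u(t))|\le\|\zeta_R\|_\infty\|u(t)\|_2\|\nabla u(t)\|_2$ is bounded. The statement for $t\to-\infty$ follows by considering $\overline{u(-t)}$.

Finally, for $\lambda>0$,
\begin{equation}\label{ray}
 \lambda\frac d{d\lambda}E(\lambda\phi)=K(\lambda\phi)
 =(\lambda^2-\lambda^{q+1})\|\nabla\phi\|_2^2+(\lambda^{p+1}-\lambda^{q+1})\|\phi\|_{p+1}^{p+1}.
\end{equation}
So $E(\lambda\phi)<E(\phi)$ and $K(\lambda\phi)>0$ for $0<\lambda<1$. These conditions are open in $X$, and $H^1_\rad$ is dense in $X_\rad$. Hence $\phi$ lies in the closure of $\cW$. If $\phi\in L^2$, then $\lambda\phi\in\cW$, and instability follows from $\dist_X\lesssim\dist_{H^1}$.
\end{proof}

\section{The exit time}\label{s5}

In this section $\la x\ra\phi\in L^2$, so that $\gamma=\alpha-d/2\ge1$. For $h\in Y$ we have
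\begin{equation}\label{hardy}
 \|\la x\ra^{-1}h\|_2\lesssim\|h\|_Y .
\end{equation}
This follows from $\phi^{p-1}\gtrsim\la x\ra^{-2}$ if $p<p^*$, and from Hardy's inequality otherwise. Thus $|\int\phi v|\lesssim\cD(u)^{1/2}$. If a solution satisfies $\|u(0)-\phi\|_{H^1}\lesssim\delta\le1$, conservation of the $L^2$ norm gives
\begin{equation}\label{mass}
 2\int\phi v+\|v\|_2^2=O(\delta),\qquad
 \|v\|_2^2\lesssim\delta+\cD(u)^{1/2}
\end{equation}
while $u(t)\in\cU$. Since $\Im(\bar uu_r)=\phi^2\Im(\bar zz_r)$, we also have
\begin{equation}\label{Abound}
 |A_\zeta(u)|\le\cD(u)^{1/2}\bigl(\|\zeta\phi\|_2+\|\zeta\|_\infty\|v\|_2\bigr).
\end{equation}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{time}\,\textup{(i)}]
Let $u(0)=(1-\delta)\phi$, and assume that $u(t)\in\cU$ on $[0,T]$. For small $\eps$ this holds whenever $T<T_\eps(u(0))$, so it suffices to bound $T$. Put $\kappa(t)=K(u(t))$. By \eqref{ray}, $\kappa(0)\simeq\delta$ and $E(\phi)-E(u(0))\simeq\delta^2$. So \eqref{Klow} and \eqref{mass} give
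\[
 \delta\lesssim\kappa\simeq\cD(u)^{1/2}\lesssim1,\qquad\|v\|_2^2\lesssim\kappa
 \qquad\text{on }[0,T].
\]

Let $p\ne p^*$. Then $\xi(R)\simeq R^{2\gamma+1}$ and $e(R)\simeq R^{-2}$ for $R\ge1$. Moreover $\zeta_R\lesssim\xi(R)\min\{1,r/R\}$. Hence \eqref{Abound} yields
\begin{equation}\label{Aup}
 |A_{\zeta_R}(u)|\lesssim R^{2\gamma+1}\kappa\,(R^{-1}+\kappa^{1/2}).
\end{equation}
Set $t_{-1}=0$ and, for $n\ge0$,
\[
 a_n=2^n\kappa(0),\qquad t_n=\max\{t\in[0,T]:\kappa(t)\le a_n\}.
\]
The sequence $t_n$ is nondecreasing and equals $T$ for large $n$.

Suppose that $t_{n-1}<t_n$. Then $\kappa\le a_n$ at both endpoints, and $\kappa\gtrsim a_n$ on $[t_{n-1},t_n]$. In particular $a_n\lesssim1$. Take $R=Ba_n^{-1/2}$, where $B$ is a large constant independent of $n$ and $\delta$. Then $R\ge R_0$, and $P_{\zeta_R}(u)\gtrsim a_n$ on $[t_{n-1},t_n]$ by \eqref{Plow}. We integrate \eqref{virial} and use \eqref{Aup} at the endpoints to obtain
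\[
 a_n(t_n-t_{n-1})\lesssim a_n^{-\gamma-1/2}\,a_n^{3/2}.
\]
Therefore $T\lesssim\sum_{n\ge0}a_n^{-\gamma}\lesssim\delta^{-\gamma}$.

If $p=p^*$, both $\xi(R)$ and $e(R)$ carry an extra factor $(\log R)^\alpha$. The same argument with $R=Ba_n^{-1/2}|\log\delta|^{\alpha/2}$ loses only a power of $|\log\delta|$.
\end{proof}

\subsection{The case of a positive slope}
We use the following properties of $\eta_0$, from \cite[Theorem~1.2]{FH25} for $d=1$ and from \cite[Theorem~1.1 and Lemma~4.6]{FH26} for $d\ge2$. It is a radial $C^2$ function with
\[
 L\eta_0=-\phi,\qquad|\eta_0|+r|\eta_0'|\lesssim r^2\phi\quad(r\ge1).
\]
Since $\la x\ra\phi\in L^2$, the functions $\chi_R\eta_0$ converge to $\eta_0$ in $Y$. Thus $\eta_0\in Y$, and $\la L\eta_0,\eta_0\ra=-\la\eta_0,\phi\ra$.

Assume now that $\la\eta_0,\phi\ra>0$. After decreasing $\eps_0$, Proposition~\ref{coer} with $\eta=\eta_0$ gives
\begin{equation}\label{coermass}
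 c\,\cD(u)\le E(u)-E(\phi)+C\Bigl(\int\phi v\Bigr)^2,\qquad u\in\cU .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{time}\,\textup{(ii)}]
By Lemma~\ref{basic}, $\cD(u_0)+|E(u_0)-E(\phi)|\lesssim\delta^2$. Consider the local mass
\[
 \mu_R(u)=\int\chi_R(|u|^2-\phi^2)=\int\chi_R(2\phi v+v^2).
\]
By \eqref{hardy},
\[
 \Bigl|2\int\phi v-\mu_R(u)\Bigr|\lesssim\|\la x\ra\phi\|_{L^2(r>R)}\cD(u)^{1/2}+R^2\cD(u).
\]
So for all large $R$, as long as $u(t)\in\cU$, \eqref{coermass} implies
\begin{equation}\label{boot}
 \cD(u)^{1/2}\lesssim\delta+|\mu_R(u)|+R^2\cD(u).
\end{equation}

Let $a=B\delta$ and $R=\theta a^{-1/2}$, where $B\ge1$ and $\theta\in(0,1]$ will be fixed below. Suppose that $\cD(u)\le a^2$ on $[0,t]$. We have $|\mu_R(u_0)|\lesssim\delta$ and
\[
 \Bigl|\frac d{dt}\mu_R(u)\Bigr|=\Bigl|2\int\chi_R'\Im(\bar uu_r)\Bigr|\lesssim N_R(u).
\]
So Lemma~\ref{mor} and \eqref{virial} give
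\[
 |\mu_R(u(t))|\lesssim\delta+R\max_{[0,t]}|A_{g_R}(u)|+tR^{-2-2\gamma}.
\]
Now $Rg_R\le r$, and $Rg_R\to0$ pointwise as $R\to\infty$. Hence $R\|g_R\phi\|_2\to0$ by dominated convergence. By \eqref{Abound} and \eqref{mass}, it follows that $R|A_{g_R}(u)|\lesssim a(o(1)+\theta)$ as $\delta\to0$. Inserting these bounds in \eqref{boot}, we find
\[
 \cD(u(t))^{1/2}\le C_1a\bigl(B^{-1}+\theta+o(1)+t\,\theta^{-2-2\gamma}a^\gamma\bigr),
\]
where $C_1$ does not depend on $B$ or $\theta$.

Fix $B$ large and $\theta$ small. If $\delta$ is small and $t\le c\,\delta^{-\gamma}$ with $c$ small, the right side is at most $a/2$. Also $\cD(u_0)<a^2$ for large $B$. By continuity, the solution exists and satisfies $\cD(u(t))\le a^2$ on $[0,c\,\delta^{-\gamma}]$. Lemma~\ref{basic} and conservation of the $L^2$ norm then give $\dist_{H^1}(u(t))<\eps$ on this interval, provided $\delta$ is small.
\end{proof}

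\begin{proof}[Proof of Theorem~\ref{time}\,\textup{(iii)}]
Let $u(0)=(1+\delta)\phi$. Then $E(u(0))<E(\phi)$ by \eqref{ray}. So \eqref{coermass} shows that $\int\phi v$ cannot vanish while $u(t)\in\cU$. It is positive at $t=0$, and hence $0<\int\phi v\lesssim\delta$ by \eqref{mass}. Using \eqref{coermass} again, we get $\cD(u(t))\lesssim\delta^2$. For small $\delta$, the solution therefore never leaves $\cU$ and is global. We conclude by Lemma~\ref{basic}.
\end{proof}

\section{The mass slope at zero frequency}\label{s6}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{slope}\,\textup{(i)}]
By the results quoted in the introduction, we may assume that $d\ge2$ and $\la x\ra\phi\in L^2$. For $\omega>0$, the function $\eta_\omega=\partial_\omega\phi_\omega$ belongs to $H^1_\rad$ and satisfies $L_\omega\eta_\omega=-\phi_\omega$, and $M'(\omega)=\int\eta_\omega\phi_\omega$. By \cite[Theorem~4.8 and its proof]{FH26}, $\phi_\omega\to\phi$ and $\eta_\omega\to\eta_0$ in $C^2_{\rm loc}$ as $\omega\downarrow0$. It remains to dominate $\eta_\omega\phi_\omega$ at infinity.

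Fix $\sigma\in(d/2,\alpha)$. By \eqref{logder}, we can choose $R_1$ such that $-R_1\phi'(R_1)/\phi(R_1)>\sigma$ and $\phi(R_1)$ is as small as needed below. Put $s(r)=-r\phi_\omega'(r)/\phi_\omega(r)\ge0$. For small $\omega$, we have $s(R_1)>\sigma$, and $\phi_\omega\le2\phi(R_1)$ on $[R_1,\infty)$. The profile equation becomes
\[
 rs'=s(s-d+2)-b,\qquad b=r^2(\omega+\phi_\omega^{p-1}-\phi_\omega^{q-1}),
\]
and $b>0$ on $[R_1,\infty)$.

We claim that $s>\sigma$ on $[R_1,\infty)$. Exponential decay of $\phi_\omega$ gives $\limsup_{r\to\infty}s=\infty$. So if the claim fails, $s$ has a local minimum at some $r>R_1$ with $s(r)\le\sigma$. At this point $s(s-d+2)=b>0$. Hence $\alpha>s>d-2$, which forces $\alpha=2/(p-1)$. At the same point,
\[
 -s''=\frac{b'}r=2\omega+\bigl(2-(p-1)s\bigr)\phi_\omega^{p-1}-\bigl(2-(q-1)s\bigr)\phi_\omega^{q-1}.
\]
The right side is positive, because $2-(p-1)\sigma>0$ and $\phi_\omega$ is small. This is impossible at a minimum, and the claim follows.

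On $\{r\ge R_1\}$, the potential of $L_\omega$ is positive and $L_\omega\phi_\omega\ge0$. Therefore
\[
 L_\omega(r^2\phi_\omega)=r^2L_\omega\phi_\omega+(4s-2d)\phi_\omega\ge(4\sigma-2d)\phi_\omega .
\]
Both $r^2\phi_\omega$ and $\eta_\omega$ tend to zero at infinity, and $\eta_\omega(R_1)/\phi_\omega(R_1)$ is bounded as $\omega\downarrow0$. The maximum principle gives $|\eta_\omega|\le Cr^2\phi_\omega$ for $r\ge R_1$, with $C$ independent of $\omega$.

Finally, the ratio $w=\phi_\omega/\phi$ satisfies
\[
 \dv(\phi^2\nabla w)=\phi\phi_\omega\bigl(\omega+\phi_\omega^{p-1}-\phi_\omega^{q-1}-\phi^{p-1}+\phi^{q-1}\bigr).
\]
The right side is positive where $r\ge R_1$ and $w>1$. Since $w(R_1)\le2$ and $w\to0$ at infinity, we get $w\le2$ on $[R_1,\infty)$. Thus $|\eta_\omega\phi_\omega|\lesssim r^2\phi^2$ there, and dominated convergence completes the proof.
\end{proof}

\subsection{Examples with a positive slope}

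\begin{proof}[Proof of Theorem~\ref{slope}\,\textup{(ii)}]
Here $\alpha=2/(p-1)\ge d+2$, so $\la x\ra\phi\in L^2$. Put $\beta=\alpha/2$. For $q=2p-1$ the ground state is explicit \cite{DD02}:
\begin{gather*}
 \phi=c\rho^{-\beta},\qquad\rho=1+b|x|^2,\\
 b=\frac{\alpha+2}{\alpha(\alpha+2-d)^2},\qquad c^{p-1}=\frac{\alpha+2}{\alpha+2-d}.
\end{gather*}
This can also be checked by substitution, since the positive radial solution that decays at infinity is unique. Thus
\[
 L=-\Delta+b(\alpha+2)(\alpha+2-d)\rho^{-1}-b(\alpha+2)(\alpha+4)\rho^{-2}.
\]
Using $\Delta\rho^{-\nu}=2b\nu(2\nu+2-d)\rho^{-\nu-1}-4b\nu(\nu+1)\rho^{-\nu-2}$, we compute
\begin{align*}
 L\rho^{1-\beta}&=2b(3\alpha+2-2d)\rho^{-\beta}-8b(\alpha+1)\rho^{-\beta-1},\\
 L(\rho^{-\beta}-2\rho^{-\beta-1})&=2b(\alpha+2-d)\rho^{-\beta-1}.
\end{align*}
By Lemma~\ref{pos} with $\eta=\phi$, the operator $L$ is injective on $Y$. Hence
\[
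 \eta_0=-\frac c{2b(3\alpha+2-2d)}\Bigl(\rho^{1-\beta}+\frac{4(\alpha+1)}{\alpha+2-d}\bigl(\rho^{-\beta}-2\rho^{-\beta-1}\bigr)\Bigr).
\]
The integrals $I_\nu=\int\rho^{-\nu}$ satisfy $I_{\nu+1}=(1-\frac d{2\nu})I_\nu$ for $\nu>d/2$. It follows that $\la\eta_0,\phi\ra$ is a positive multiple of
\[
 \frac{4(\alpha+1)(\alpha-d)}{\alpha(\alpha+2-d)}-\frac{2(\alpha-1)}{2\alpha-2-d}.
\]
For $\alpha\ge d+2$, the first fraction is greater than $2$ and the second is less than $2$. So $M'(0)>0$ by part (i).
\end{proof}

\end{document}
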